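\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage[ruled,vlined]{algorithm2e}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bz}{\mathbf{z}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\RA}{\textup{\textsc{Round-Apart}}}

\title{\bf Rounding Apart: Short Proofs for Discrete\\ Truthful Heterogeneous Two-Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two facilities must be placed at distinct nodes of a line graph, to serve agents whose nodes are public and whose approval preferences are private. Kanellopoulos, Voudouris and Zhang proved that deterministic strategyproof mechanisms can approximate the social cost within $17/4$, and that the best possible ratio for the maximum cost is $2$. We give short proofs of both results from one idea: choose a fractional target for each facility, round the smaller target down, and round the larger one up. For the social cost, a single rule works for every number $n$ of agents and is within one unit of the optimum. Its ratio is at most $3/2$ in general and at most $5/4$ for $n\ge4$. This also simplifies the proof of the recent optimal bound of $4/3$, which used separate mechanisms for $n=4$, $n=5$, $n=6$ and $n\ge7$.
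\end{abstract}

\section{Introduction}
Facility location on a line is the standard example of \emph{approximate mechanism design without money} \citep{PT13}. A planner chooses locations from the reports of self-interested agents, and wants a nearly optimal outcome that no agent can improve for herself by lying. The survey of \citet{survey} describes the many versions of this problem.

In the discrete heterogeneous version of \citet{SV16}, the agents sit at known, distinct nodes of a line graph, and each of them privately approves one or both of two facilities. An agent pays the sum of her distances from the facilities she approves. If the facilities could share a node, placing each at a median of its supporters would be strategyproof and would minimize the total cost. They cannot, and the difficulty is to prevent collisions in a way that agents cannot exploit.

The main results of \citet{KVZ23} are that the best ratio of a deterministic strategyproof mechanism is \emph{at most $17/4$ for the social cost} and \emph{exactly $2$ for the maximum cost}. Recently, \citet{KV26} lowered the first bound to $4/3$, which is optimal.

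\subsection{Our contribution}
We reprove these bounds with different mechanisms, all proofs being self-contained. Our \RA{} mechanism computes a non-integer \emph{target} for each facility from the supporters of that facility alone, and then rounds the two targets away from each other. Collisions never occur. A lie can change the directions of rounding, but never to the liar's advantage, and one short argument shows this for both objectives (Theorem~\ref{thm:sp}).

For the social cost, the target is a slightly perturbed median. At most one facility is rounded the wrong way, at a price of one unit. This gives a ratio of at most $1+1/(2\lfloor n/2\rfloor)\le3/2$ for all $n\ge2$ (Theorem~\ref{thm:sc}), so Section~\ref{sec:sc} alone proves the $17/4$ theorem. The ratio is below $4/3$ unless $n=3$, where a known dictatorship attains $4/3$ (Section~\ref{sec:three}).

For the maximum cost, another choice of targets gives ratio $2$, with no distinction between lines of odd and even length (Theorem~\ref{thm:mc}). The matching lower bound takes three instances instead of five (Theorem~\ref{thm:mc-lower}). Table~\ref{tab:results} summarizes the upper bounds.

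\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
 & \citep{KVZ23} & \citep{KV26} & \RA \\ \hline
Social cost, ratio for all $n$ & $17/4$ & $4/3$ & $3/2^{\star}$ \\
Social cost, ratio for $n\ge4$ & $17/4$ & $4/3$ & $5/4$ \\
Social cost, additive loss & -- & $2$ & $1$ \\
Maximum cost, ratio & $2$ & -- & $2$ \\ \hline
\end{tabular}
\caption{Upper bounds for deterministic strategyproof mechanisms. The additive bound of \citep{KV26} is for \textsc{Parity-Median}. The entry marked $\star$ becomes $4/3$ if instances with three agents are handled as in Section~\ref{sec:three}.}
\label{tab:results}
\end{table}

\subsection{Related work}
\citet{SV16} obtained ratios $n-1$ and $3$ for the two objectives with \textsc{TwoExtremes}, which uses extreme supporters as locations. The $17/4$ proof of \citet{KVZ23} treats lines with and without empty nodes by different rules, bounds a ratio of quadratic polynomials for each, and uses \textsc{TwoExtremes} for small $n$. Their \textsc{Left-Right} mechanisms for the maximum cost cut the line and ask which facilities have supporters on each side. We borrow this cut, and the inequality \eqref{eq:three} below is a form of one of their lower bounds on the optimum.

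The closest work on the social cost is that of \citet{KV26}. Their \textsc{Parity-Median} mechanism reserves odd nodes for one facility and even nodes for the other. A short argument shows that it loses at most two units, which gives ratio $2$ for $n\ge4$ and $4/3$ for $n\ge7$. Its ratio is unbounded for $n=2$, and to reach $4/3$ they add three mechanisms, for $n=4,5,6$, each with its own case analysis of deviations and of costs. Like them, we use the facts that a step away from a unique median costs one unit and that a facility with $s$ supporters costs at least $s-1$. Rounding by the order of the targets, rather than by parity, is what halves the loss and removes these special cases.

Adding a fixed ``phantom'' vote to a median is due to \citet{Moulin80}, and the condition that we impose on targets is in the spirit of the uncompromising rules of \citet{BJ83}. \citet{Walsh20} studies generalized medians rounded to the nearest feasible location, when positions are private.

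\section{Preliminaries}
The line has nodes $1,\dots,m$. There are $n\ge2$ agents at publicly known nodes $x_1<\dots<x_n$. We identify each agent with her node, and write $N=\{x_1,\dots,x_n\}$. Each agent privately approves facility $1$, facility $2$, or both; as in \citep{KVZ23,KV26}, nobody approves neither. Thus, if $N_j$ is the set of \emph{supporters} of facility $j$, then $N_1\cup N_2=N$.

A \emph{solution} is a pair $\bz=(z_1,z_2)$ of distinct nodes, and it costs agent $x$ the amount $\sum_{j:\,x\in N_j}|x-z_j|$. The \emph{social cost} $\SC(\bz)$ is the sum of the agents' costs, and the \emph{maximum cost} $\MC(\bz)$ is the largest of them. Their minima over all solutions are $\SC^*$ and $\MC^*$. All these quantities are integers.

A \emph{mechanism} deterministically maps the positions and the reported preferences to a solution. It is \emph{strategyproof} if no agent can lower her true cost by changing only her own report. Its $\SC$-approximation ratio is at most $\rho$ if its output always satisfies $\SC(\bz)\le\rho\cdot\SC^*$, and similarly for $\MC$.

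\section{A strategyproof mechanism within one unit of the optimal social cost}\label{sec:sc}
A \emph{target rule} assigns to every set $S\subseteq N$ a non-integer $p(S)\in(x_1,x_n)$, in such a way that
\begin{equation}\label{eq:attract}
p(S\cup\{x\})\text{ lies weakly between $x$ and $p(S)$, for all }x\in N\setminus S.
\end{equation}
In words, a new supporter may pull the target towards herself, but not past herself. Mechanism~\ref{mech:ra} turns any target rule into a solution: since the targets are not integers, its output consists of two distinct nodes of $[x_1,x_n]$.

\begin{algorithm}[ht]
\caption{\RA{} with target rule $p$}\label{mech:ra}
$p_1\gets p(N_1)$ and $p_2\gets p(N_2)$\;
\lIf{$p_1\le p_2$}{$\bz\gets(\lfloor p_1\rfloor,\lceil p_2\rceil)$}
\lElse{$\bz\gets(\lceil p_1\rceil,\lfloor p_2\rfloor)$}
\end{algorithm}

\begin{theorem}\label{thm:sp}
\RA{} is strategyproof for every target rule.
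\end{theorem}

\begin{proof}
Suppose that a lie of agent $x$ changes the targets from $p_1,p_2$ to $q_1,q_2$. By \eqref{eq:attract}, $q_j$ is on the same side of $x$ as $p_j$. It is at least as far from $x$ if she truly approves facility $j$, and at most as far if she does not.

If the two targets are on opposite sides of $x$, then both are rounded away from $x$, with or without the lie. Her distance from an approved facility $j$ thus changes from $\lceil|p_j-x|\rceil$ to $\lceil|q_j-x|\rceil$, which is no smaller.

Now let both targets be to the right of $x$; the left is symmetric. As $x$ is an integer, both facilities are at or to the right of $x$, with or without the lie.
\begin{itemize}
\item If she approves both facilities, then $q_1\ge p_1$ and $q_2\ge p_2$. So the lie does not decrease $z_1+z_2=\lfloor\min\{p_1,p_2\}\rfloor+\lceil\max\{p_1,p_2\}\rceil$.
\item If she approves only facility $j$, then $q_j\ge p_j$ and $q_{3-j}\le p_{3-j}$. Hence, if $p_j$ is rounded up, then so is $q_j$, and the lie does not decrease $z_j$.\qedhere
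\end{itemize}
\end{proof}

We now choose the targets. Let $k=\lfloor n/2\rfloor$ and $c=x_k+\frac12$, so that each side of $c$ contains at least $k$ agents. Given $S\subseteq N$, every $x\in S$ casts two \emph{votes}, $x-\frac14$ and $x+\frac14$, and one more vote is cast at $c$. Let $p_{\SC}(S)$ be the median of these $2|S|+1$ votes. Counting the votes on either side shows the following.
\begin{itemize}
\item If $|S|$ is even, then $p_{\SC}(S)$ is strictly between the two middle agents of $S$, or equals $c$ if $S=\varnothing$.
\item If $|S|$ is odd and $y$ is its middle agent, then $p_{\SC}(S)$ is the vote of $y$ that is nearer to $c$.
\end{itemize}
In particular, $p_{\SC}(S)$ is a non-integer in $(x_1,x_n)$. To check \eqref{eq:attract}, let $x\notin S$ and, by symmetry, $x>p_{\SC}(S)$. Both votes of $x$ exceed the old median, so adding them moves the median to the next larger vote, which is at most $x-\frac14$. Thus $p_{\SC}$ is a target rule.

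\begin{theorem}\label{thm:sc}
With targets $p_{\SC}$, \RA{} satisfies $\SC(\bz)\le\SC^*+1$, and its $\SC$-approximation ratio is at most $1+\frac{1}{2\lfloor n/2\rfloor}\le\frac32$. For $n=2$ it is optimal.
\end{theorem}

\begin{proof}
Let $F_j$ be the least total distance of $N_j$ from a single node, so that $\SC^*\ge F_1+F_2$. If $|N_j|$ is even, both roundings of $p_j$ attain $F_j$. If $|N_j|$ is odd, rounding $p_j$ away from $c$ gives the middle agent of $N_j$ and attains $F_j$. Rounding it towards $c$ gives a neighboring node and costs $F_j+1$, since the supporters who get a step farther outnumber those who get a step closer by exactly one.

So the solution is optimal unless some target is rounded towards $c$. Suppose by symmetry that a target to the left of $c$ is rounded up. The other target is no larger and is rounded down, so it too is to the left of $c$ and is rounded away from $c$. Hence $\SC(\bz)\le\SC^*+1$.

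In this case both medians are to the left of $c$, so each $N_j$ has a strict majority there. If $r_j$ of its agents are to the right of $c$, this means that $|N_j|\ge2r_j+1$. At most one agent is at any given node, so $F_j\ge|N_j|-1\ge2r_j$. Every agent approves some facility, so $r_1+r_2\ge k$. Therefore $\SC^*\ge2k$, which gives the ratio. Finally, some $r_j$ is positive, so this case requires $n\ge|N_j|\ge3$.
\end{proof}

\section{Three agents and the optimal ratio}\label{sec:three}
Theorem~\ref{thm:sc} gives a ratio of at most $5/4$ whenever $n\ne3$. For $n=3$, the mechanism and the lower bound below are those of \citet{KVZ23}. They are not needed for the $17/4$ theorem; we include them so that the optimal bound of \citep{KV26} is also proved in full.

\begin{theorem}
The best $\SC$-approximation ratio of a strategyproof mechanism is $4/3$.
\end{theorem}

\begin{proof}
For the upper bound it remains to treat $n=3$, where we use \textsc{Priority-Dictatorship}:
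\begin{itemize}
\item[(a)] If $x_2$ approves only one facility, place it at $x_2$. Place the other at $x_3$ if $x_3$ approves it, and at $x_1$ otherwise.
\item[(b)] If $x_2$ approves both, place at $x_2+1$ a facility that $x_3$ approves (facility $2$ if there is a choice), and place the other at $x_2$.
\end{itemize}
Agent $x_2$ gets her least possible cost, $x_3$ gets a best one of the two solutions that $x_2$ leaves open, and $x_1$ is ignored. So the mechanism is strategyproof. Each facility minimizes the total distance of its supporters, unless we are in case (b) and all three agents approve the facility at $x_2+1$. Then one unit is lost, but $\SC^*\ge3$: this facility costs at least $3$ anywhere other than $x_2$, while at $x_2$ it costs at least $2$ and forces agent $x_2$ to pay for the other facility.

For the lower bound, let $m=n=3$ and let everyone approve both facilities. Some facility is placed at an end of the line, say facility $2$ at node $3$. If agent $3$ approves only facility $2$ instead, strategyproofness keeps it at node $3$. The social cost is then $4$, whereas that of $(1,2)$ is $3$.
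\end{proof}

\section{The maximum cost}
\subsection{The upper bound}
Now let $c$ be a number of the form $a+\frac12$, with $a$ an integer, that is nearest to $(x_1+x_n)/2$; a tie is broken in any fixed way. Then $x_1<c<x_n$. Define
\[
p_{\MC}(S)=
\begin{cases}
\min S+\frac14 & \text{if $S$ is non-empty and entirely to the left of $c$,}\\
\max S-\frac14 & \text{if $S$ is non-empty and entirely to the right of $c$,}\\
c & \text{otherwise.}
\end{cases}
\]
To check \eqref{eq:attract}, let $x<c$ by symmetry. If $S$ has an agent to the right of $c$, then $x<p_{\MC}(S\cup\{x\})=c\le p_{\MC}(S)$. If not, then $p_{\MC}(S\cup\{x\})=\min\{x+\frac14,\,p_{\MC}(S)\}$. So $p_{\MC}$ is a target rule, and Theorem~\ref{thm:sp} provides strategyproofness.

\begin{theorem}\label{thm:mc}
With targets $p_{\MC}$, the $\MC$-approximation ratio of \RA{} is at most $2$.
\end{theorem}

\begin{proof}
Let $(o_1,o_2)$ be an optimal solution, and $D=\MC^*$. We show that each agent $x$ pays at most $2D$.

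\medskip\noindent
{\bf Agent $x$ approves only facility $j$.}
If $N_j$ meets both sides of $c$, then $z_j\in\{a,a+1\}$. If $N_j$ is entirely to the left of $c$, then $x_n$ approves the other facility, whose target is therefore at least $c$; so $z_j=\min N_j$. Symmetrically, $z_j=\max N_j$ if $N_j$ is entirely to the right. In all cases $z_j\in[\min N_j,\max N_j]$. Both ends of this interval are within $D$ of $o_j$, so $x$ pays at most $2D$.

\medskip\noindent
{\bf Agent $x$ approves both facilities.}
By symmetry, assume that $x<c$ and $x_n\in N_2$, so that $p_2=c$. For every $y\in N_1$,
\begin{equation}\label{eq:three}
3D\ge\big(|x-o_1|+|x-o_2|\big)+|x_n-o_2|+|y-o_1|\ge(x_n-x)+|y-x|.
\end{equation}
Also, the choice of $c$ gives $x_1+x_n\ge2a$, and hence $x_n-u\ge2(a-u)$ for every $u\in N$.
\begin{itemize}
\item Suppose that some $y\in N_1$ is to the right of $c$. The facilities are at $a$ and $a+1$, so $x$ pays $2(a-x)+1$. By \eqref{eq:three}, $3D\ge2(a-x)+(a+1-x)>3(a-x)$. Thus $D\ge a-x+1$.
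\item Otherwise, let $y=\min N_1\le x$. Then $\bz=(y,a+1)$, so $x$ pays $a+1-y$. By \eqref{eq:three}, $3D\ge x_n-y$, which is positive and at least $2(a-y)$. Thus $2D>\frac32D\ge a-y$, and $2D\ge a+1-y$ by integrality.\qedhere
\end{itemize}
\end{proof}

\subsection{A matching lower bound}
The proof below uses the last two instances of the construction in \citep{KVZ23}, together with a mirror image of one of them.

\begin{theorem}\label{thm:mc-lower}
No strategyproof mechanism has $\MC$-approximation ratio below $2$.
\end{theorem}

\begin{proof}
Suppose that one does. Let $m=n=3$, and let $I$ be the instance in which the agents approve $\{1\}$, $\{1,2\}$ and $\{2\}$, from left to right. If agent $1$ reports $\{1,2\}$, then $(1,2)$ has maximum cost $1$ and every other solution has maximum cost at least $2$, so the mechanism returns $(1,2)$. Strategyproofness therefore forces $z_1=1$ in $I$. The mirror argument for agent $3$ forces $z_2=3$ in $I$. But then agent $2$ pays $2$, although $(1,2)$ has maximum cost $1$ in $I$, a contradiction.
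\end{proof}

\section{Conclusion and open problems}
Rounding two independently chosen targets apart is enough to handle the collision constraint truthfully, for both the social and the maximum cost. For the social cost it loses at most one unit, and the lower bound of Section~\ref{sec:three} shows that no strategyproof mechanism has a smaller additive guarantee on all instances. We have not determined the best ratio for each fixed $n\ge4$. It would also be interesting to find an analogue of the rounding step for three or more facilities, where a facility may have competitors on both sides.

\begin{thebibliography}{9}

\bibitem[Border and Jordan(1983)]{BJ83}
K.~C. Border and J.~S. Jordan.
Straightforward elections, unanimity and phantom voters.
\emph{Review of Economic Studies}, 50(1):153--170, 1983.

\bibitem[Chan et~al.(2021)]{survey}
H.~Chan, A.~Filos-Ratsikas, B.~Li, M.~Li, and C.~Wang.
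Mechanism design for facility location problems: A survey.
In \emph{Proceedings of IJCAI}, 2021. arXiv:2106.03457.

\bibitem[Kanellopoulos and Voudouris(2026)]{KV26}
P.~Kanellopoulos and A.~A. Voudouris.
Discrete truthful heterogeneous two-facility location: The line and beyond.
arXiv:2607.21046, 2026.

\bibitem[Kanellopoulos et~al.(2023)]{KVZ23}
P.~Kanellopoulos, A.~A. Voudouris, and R.~Zhang.
On discrete truthful heterogeneous two-facility location.
\emph{SIAM Journal on Discrete Mathematics}, 37(2):779--799, 2023. arXiv:2109.04234.

\bibitem[Moulin(1980)]{Moulin80}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35(4):437--455, 1980.

\bibitem[Procaccia and Tennenholtz(2013)]{PT13}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), Article 18, 2013.

\bibitem[Serafino and Ventre(2016)]{SV16}
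P.~Serafino and C.~Ventre.
Heterogeneous facility location without money.
\emph{Theoretical Computer Science}, 636:27--46, 2016.

\bibitem[Walsh(2020)]{Walsh20}
T.~Walsh.
Strategy proof mechanisms for facility location at limited locations.
arXiv:2009.07982, 2020.

\end{thebibliography}
\end{document}
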